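\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{a_{\mathrm{large}}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\curv}{\operatorname{curv}}

\title{Separating Nodes and the Effective Geometric Bogomolov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The effective Bogomolov bounds of Faber and Cinkir estimate the essential minimum of the N\'eron--Tate height on a curve over a function field by a linear form in the numbers $\delta_i$ of nodes of each type. For all curves of large genus in characteristic zero, we increase the coefficient of every $\delta_i$ with $i\geq1$. We find the best possible coefficient exactly, except in a short range near $i=g/2$, where we find it up to a factor $1+O(1/g)$. As $g\to\infty$, the improvement tends to a factor $3-\sqrt3$ for $i=1$, and to a factor $2$ when $i\to\infty$.
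\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Question and Main Theorem}

Let $K$ be the function field of a smooth projective curve $Y$ over an algebraically closed field of characteristic zero. Let $C/K$ be a smooth projective geometrically connected curve of genus $g\geq2$. Write $\hat h$ for the N\'eron--Tate height attached to $\Theta+[-1]^*\Theta$, and put $\xi=K_C/(2g-2)$. For a divisor $D$ of degree $1$ on $C_{\overline K}$, set
\[
a'(D)=\liminf_{x\in C(\overline K)}\hat h(x-D).
\]
Suppose $C$ becomes semistable over an extension of degree $d$. In the fibers of the minimal regular model over that extension, let $\delta_0$ count the non-separating nodes. For $1\le i\le g/2$, let $\delta_i$ count the nodes that cut their fiber into pieces of genera $i$ and $g-i$.

Faber \cite{Faber} for $g\le4$, and then Cinkir \cite{Cinkir} for all $g$, proved
\begin{equation}\label{old}
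\inf_D a'(D)\ \geq\ \frac1d\Big(\frac{c(g)}{4g+2}\,\delta_0+\sum_{i\geq1}h_i\delta_i\Big),
\qquad h_i=\frac{i(g-i)}{g(2g+1)},
\end{equation}
with explicit $c(g)>0$. We ask how large the coefficients $h_i$ can be made.

\begin{thm}\label{first}
There is an absolute constant $g_0$ with the following property. Let $g\geq g_0$ and $1\le i\le g/2-5000\sqrt g$. The largest number $\kappa$ such that $\inf_Da'(D)\geq\kappa\,\delta_i/d$ for all $K$ and all curves $C/K$ of genus $g$ is
\[
\kappa(g,i)=\frac{g\,w_i-(g-2i)\sqrt{w_i}}{2(g+1)^2},\qquad w_i=\frac{(2i+1)(2g-2i+1)}{2g+1}.
\]
For the remaining $i\le g/2$, the largest such number lies between $(1-10^4/g)\,\kappa(g,i)$ and $\kappa(g,i)$.
\end{thm}

For fixed $i$, the ratio $\kappa(g,i)/h_i$ tends to $(2i+1-\sqrt{2i+1})/i$ as $g\to\infty$. It tends to $2$ whenever $i\to\infty$.

\subsection{A More Precise Statement and Some History}

The coefficients can be raised simultaneously. Put $\nu_i=i/g$. For $0\le s\le g/(g+1)$, put $q=2(g-s(g+1))$ and
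\begin{equation}\label{kappa}
\kappa_i(s)=\min_{0\le p\le1}\Big\{(1-s)h_i+s\big(\nu_i^2+(1-2\nu_i)p\big)+\frac q2\,(p-\nu_i)^2\Big\}.
\end{equation}
The function $\kappa_i$ is concave, $\kappa_i(0)=h_i$, and
\begin{equation}\label{kappaup}
0\le\kappa_i(s)\le(1-s)h_i+s\,\nu_i(1-\nu_i)\le 3h_i .
\end{equation}

\begin{thm}\label{main}
There is an absolute constant $g_0$ such that every curve $C/K$ of genus $g\geq g_0$ satisfies
\begin{equation}\label{new}
\inf_Da'(D)\ \geq\ \frac1d\Big(\frac{1-s}{15(4g+2)}\,\delta_0+\sum_{i\geq1}\kappa_i(s)\,\delta_i\Big)
\qquad\text{for all }\ \frac13\le s\le1-\frac{10^4}{g}.
\end{equation}
\end{thm}

\begin{thm}\label{opt}
Let $g\geq2$. Suppose real numbers $c_0,c_1,\dots$ satisfy $a'(\xi)\geq\sum_{i\geq0}c_i\delta_i$ for all $K$ and all semistable hyperelliptic curves $C/K$ of genus $g$. Then for all real $x_i\geq0$,
\[
\sum_{i\geq1}c_ix_i\ \le\ \max_{0\le s\le g/(g+1)}\ \sum_{i\geq1}\kappa_i(s)\,x_i .
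\]
\end{thm}

For large $g$ this maximum is attained at some $s>2/5$. Thus, apart from the values of $s$ within $10^4/g$ of $1$, the family \eqref{new} contains all that a linear inequality can say about separating nodes. As an example, take $s=2/5$. Then \eqref{old} holds for large $g$ with $c(g)=1/25$ and with every $h_i$ replaced by $\frac54h_i$. This strengthens each coefficient of Faber's Conjecture~1.3 in \cite{Faber}.

Here is the earlier work that is closest to ours.
\begin{enumerate}
\item (Zhang, \cite{Z93}) One has $a'(D)\geq\omega_a^2/(4g-4)$, where $\omega_a$ is the admissible dualizing sheaf.
\item (Moriwaki, \cite{Mor}; Yamaki, \cite{Y02,Y08}) The coefficients $h_i$ were obtained for fibers whose dual graph is a tree with loops, and for hyperelliptic curves. For non-hyperelliptic curves of genus $3$, Yamaki obtained the larger coefficient $1/6$.
\item (Zhang, \cite{Z10}) One has $\omega_a^2\geq\frac{2g-2}{2g+1}\varphi$, where $\varphi$ is a sum of invariants of the reduction graphs. Equality holds for hyperelliptic curves.
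\item (Faber, \cite{Faber}; Cinkir, \cite{Cinkir,Cinkir3}) Lower bounds for $\varphi$ give \eqref{old}. One may take $c(2)=\frac1{27}$, $c(3)=\frac{17}{288}$, and $c(g)=\frac{(g-1)^2}{2g(7g+5)}$ for $g\geq4$.
\end{enumerate}
All of these effective bounds pass through (1). By the equality case of (3), no estimate of $\omega_a^2$ can improve $h_i$ along that route.

We do not compute $g_0$. Our coefficient of $\delta_0$ is smaller than Cinkir's, so \eqref{old} remains better when non-separating nodes predominate. For small genus see Remark~\ref{small}.

\subsection{Idea of the Proof}

Points of nearly minimal height give a nef divisor $P$ (\S\ref{S2}), and we intersect $P$ with effective divisors. If $C$ has an involution with many fixed points, the fixed divisor already yields \eqref{new} (\S\ref{S3}). Using an effective divisor to raise an essential minimum is a familiar device; see for instance \cite{BMR}.

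For the other curves we build a substitute for the involution from sections on $C\times C$ that vanish along the diagonal (\S\ref{S4}). This gives \eqref{new} up to a factor $1-o(1)$. The Hodge index theorem on the zero divisor of one such section then shows that these curves stay away from equality (\S\ref{S5}). Sections of unbalanced bidegree on $C\times C$ go back to Vojta \cite{Vojta}, as does the argument for Lemma~\ref{nef}. Averaging over a filtration by order of vanishing is in the spirit of \cite{BC}. Theorems~\ref{opt} and~\ref{first} are proved in \S\ref{S6}.

\section{Reduction Graphs and Metrized Divisors}\label{S2}

Extending $K$ multiplies heights and node counts by the degree. So we assume $d=1$ and enlarge $K$ freely. Let $f:X\to Y$ be the minimal regular model and $F$ a fiber. A suitable extension turns any finite set of rational points of the reduction graphs into vertices. The background for this section is in \cite{Z93}.

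\subsection{Energy and Bridges}

Let $\Gamma$ be the disjoint union of the reduction graphs, with edges of length $1$. Integrals over $\Gamma$ are summed over the fibers, and a probability measure has mass $1$ on each component. Write $[x]$ for a point mass, $r$ for the resistance, $K_\Gamma$ for the canonical divisor and $\mu$ for Zhang's admissible measure.

A measure of mass zero on each component is a Laplacian $\Delta u$, and we put $\|\Delta u\|^2=\int(u')^2$. The associated inner product is a sum over edges. A subscript $e$ denotes the term of the edge $e$. A subscript $0$ denotes the sum over the edges that are not bridges; this is the inner product on the graph with its bridges contracted. Put
\[
g_\mu(x,y)=\langle[x]-\mu,[y]-\mu\rangle,\qquad G(x)=g_\mu(x,x),\qquad a=\int G\,d\mu .
\]
Then $K_\Gamma=(2g-2)\mu-\Delta G$. The functions $G$ and $g_\mu(\cdot,y)$ have slopes of absolute value at most $1$.

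A node counted by $\delta_i$, $i\geq1$, is a \textbf{bridge of type $i$}. In each component choose a root so that the part beyond each bridge has genus at most $g/2$. For a bridge $e$ of type $i=i_e$, let $t_e$ be $0$ on the root side, $1$ on the far side, and affine along $e$. We call $\{t_e>0\}$ the \textbf{tail} of $e$. It has mass $\nu_i$ for $\mu$ and mass $2i-1$ for $K_\Gamma$. For any probability measure $\rho$,
\begin{equation}\label{bridge}
\begin{aligned}
\langle[x]-\mu,[y]-\mu\rangle_e&=\min(t_e(x),t_e(y))-\nu_i\big(t_e(x)+t_e(y)\big)+\nu_i^2,\\
\|\rho-\mu\|_e^2&\geq\Big(\int t_e\,d\rho-\nu_i\Big)^2 .
\end{aligned}
\end{equation}
In particular $a=a_0+\sum_{i\geq1}\nu_i(1-\nu_i)\delta_i$. In a sum over bridges we write $i$ for $i_e$.

\subsection{Metrized Divisors}

A \textbf{metrized divisor} $M=\mathcal M+u$ consists of an $\RR$-divisor on $X$ and a continuous piecewise smooth function on $\Gamma$, zero on almost all components. Functions that are affine on edges are the vertical divisors. The height of a section $x$ is $M(x)=\mathcal M\cdot x+\sum u(x)$, the sum being over the reductions of $x$. The \textbf{curvature} $\curv M$ is the multidegree of $\mathcal M$ minus $\Delta u$. The intersection pairing extends by $M\cdot u_1=\int u_1\,d\curv M$. Intersecting with very ample curves on models shows that the height function determines all intersection numbers, and hence the curvature. For $M$ of degree zero, the Hodge index theorem reads
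\begin{equation}\label{hodge}
M^2=-\hat h(M_K)-\|\curv M\|^2 .
\end{equation}

Let $\omega=\omega_{X/Y}$, and define
\[
\omega_a=\omega-G,\qquad h=\frac{\omega_a^2}{4g-4},\qquad A=\frac{\omega_a-hF}{2g-2},\qquad L=2gA+hF .
\]
Then $A$ has degree $1$, curvature $\mu$ and square $0$. Also $L(x)=\hat h(x-\xi)$, so $L$ is nef. For distinct sections,
\begin{equation}\label{pair}
x\cdot y+\textstyle\sum g_\mu(x,y)=A(x)+A(y)-\langle x-\xi,y-\xi\rangle_{NT}.
\end{equation}
For a probability measure $\alpha$, the divisor $A_\alpha=A+\frac12(\|[x]-\alpha\|^2-G(x))$ has curvature $\alpha$ and square $0$.

Let $\varphi_0$ be Zhang's invariant of $\Gamma$ with its bridges contracted. The results of Zhang \cite{Z10} and Cinkir \cite[Thm.~2.11]{Cinkir} say that
\begin{equation}\label{ZC}
h\geq\frac{\varphi_0}{4g+2}+\sum_{i\geq1}h_i\delta_i,\qquad \varphi_0\geq c(g)\delta_0,\qquad c(g)\to\frac1{14}.
\end{equation}
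For a graph of length $\ell$, the definition is $\varphi=3ga-(\epsilon+\ell)/4$, where $\epsilon=\iint r\,dK_\Gamma\,d\mu=(4g-4)a-\int(G')^2$. Hence
\begin{equation}\label{size}
2ga_0\le\varphi_0+\delta_0/4,\qquad a=O(h),\qquad \textstyle\sum_{i\geq0}\delta_i=O(gh).
\end{equation}
Implied constants are absolute unless we say otherwise.

\subsection{A Nef Divisor Made of Small Points}

\begin{lem}\label{P}
Let $B$ be a linear form in the $\delta_i$, and suppose $a'(D)<B$. After enlarging $K$, there is a nef $\QQ$-divisor $P$ of degree $1$ on $X$ with the following property. Put $\rho=\curv P$, $T=2A\cdot P$ and $\eta=\hat h(P_K-\xi)$. Then
\[
T\geq\eta+\|\rho-\mu\|^2\qquad\text{and}\qquad \lambda:=h+gT-\eta<B .
\]
In particular $\lambda\geq\omega_a\cdot P=h+(g-1)T$.
\end{lem}

\begin{proof}
Take distinct points $x_1,\dots,x_N$ with $\hat h(x_j-D)\le a'(D)+\varepsilon$ and make them rational, keeping the original normalization of heights during this proof. The numbers $x_j^2=-\omega\cdot x_j$ are bounded independently of $N$. So $P=\frac1N\sum x_j+\varepsilon F$ is nef for large $N$. The first inequality is \eqref{hodge} for $P-A$, together with $P^2\geq0$. The mean of the $\hat h(x_j-D)$ is at least the mean of the $\hat h(x_j-P_K)$. The latter equals $L\cdot P-2g\varepsilon-\eta=\lambda-2g\varepsilon$. Take $\varepsilon$ small.
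\end{proof}

For a bridge $e$ we write $p_e=\int t_e\,d\rho$.

\section{Curves with a Large Involution}\label{S3}

Call $C$ \textbf{special} if $C_{\overline K}$ has an involution $\sigma$ whose quotient $C'$ has genus $\gamma\le g/20$.

\begin{prop}\label{special}
Theorem~\ref{main} holds for special curves.
\end{prop}

\begin{proof}
It suffices to bound $\lambda$ below by the right side of \eqref{new}, for $P$ as in Lemma~\ref{P}. We may assume that $\sigma$ and its fixed points are rational and that $C'$ is semistable. Note that $q\geq10^4$.

The function $\frac12\hat h(x+\sigma x-2\xi)$ is the height of a metrized divisor $L'$ of degree $4\gamma$, the pullback of a N\'eron--Tate height on $C'$. If $\gamma=0$ then $L'=0$. Otherwise its curvature is $4\gamma\mu'$, where $\mu'$ is the normalized pullback of the admissible measure of $C'$. By \eqref{hodge} for $P-L'/4\gamma$,
\[
L'\cdot P\geq \frac{L'^2}{8\gamma}+2\gamma\|\rho-\mu'\|^2\geq h'+2\gamma\|\rho-\mu'\|^2 .
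\]
Here $h'$ is the invariant $h$ of $C'$, taken to be $0$ when $\gamma\le1$.

Let $R$ be the closure in $X$ of the $b=2g+2-4\gamma$ fixed points. For any other section $x$ we have $x\cdot\sigma x=R\cdot x$. So \eqref{pair} gives
\begin{equation}\label{R}
R=L+2A-L'-g_\mu(x,\sigma x).
\end{equation}
Now $R\cdot P\geq0$ and $(L+2A)\cdot P=h+(g+1)T$. Also
\[
\lambda=(1-s)h+s\big(h+(g+1)T\big)+\tfrac q2T-\eta .
\]
Since $q\geq2$, we obtain
\begin{equation}\label{inv}
\lambda\geq(1-s)h+sh'+s\int g_\mu(x,\sigma x)\,d\rho+\frac q2\|\rho-\mu\|^2+2s\gamma\|\rho-\mu'\|^2 .
\end{equation}
Insert \eqref{ZC} for $C$ and $C'$, and split the right side according to edges. No bridge is reversed by $\sigma$, as that would force $\gamma=g/2$.

\emph{Fixed bridges.} Here $t_e\circ\sigma=t_e$. By \eqref{bridge} and \eqref{kappa}, the bridge contributes at least $\kappa_i(s)$.

\emph{Bridges with $\sigma e\neq e$.} The tail of $e$ maps injectively to the quotient, so $i\le\gamma$ and the tail has $\mu'$-mass $i/2\gamma$. The third term of \eqref{inv} contributes at least $-s\nu_i$. By \eqref{kappaup}, it is enough to find a further $2s\nu_i$. If $i\le\gamma/2$, the pair $\{e,\sigma e\}$ contributes $\frac{i(\gamma-i)}{\gamma(2\gamma+1)}\geq\frac i{5\gamma}\geq4\nu_i$ to $h'$. If $i>\gamma/2$, the last two terms of \eqref{inv} contribute at least
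\[
s\min(q/4,\gamma)\Big(\frac i{2\gamma}-\frac ig\Big)^2\geq\frac{s\min(q/4,\gamma)}{20}\geq2s\nu_i .
\]

\emph{The other edges.} Put $w=\curv(R)/b$ and $z=w-\mu$. We claim that
\[
\langle[x]-w,[\sigma x]-w\rangle_0=\big\|\tfrac12([x]+[\sigma x])-w\big\|_0^2-\big\|\tfrac12([x]-[\sigma x])\big\|_0^2\geq0 .
\]
Indeed, let $u$ be the $\sigma$-odd potential of the second measure. Then $|u|$ is even, has the same energy, and vanishes on the support of $w$. Integrating it against the first measure proves the claim. As $z$ is $\sigma$-invariant, the claim gives
\[
\int\langle[x]-\mu,[\sigma x]-\mu\rangle_0\,d\rho\geq2\langle\rho-\mu,z\rangle_0-\|z\|_0^2\geq-\|\rho-\mu\|_0^2-2\|z\|_0^2 .
\]
Taking curvatures in \eqref{R} gives $bz=4\gamma(\mu-\mu')+\Delta\big(g_\mu(x,\sigma x)\big)$. The last function has slopes at most $2$, and $b\geq9g/5$. Therefore
\[
2\|z\|_0^2\le\tfrac1{10}\|\rho-\mu\|_0^2+\tfrac1{10}\|\rho-\mu'\|_0^2+8\delta_0/g^2,
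\]
where the first two terms are absent if $\gamma=0$. The squared norms are absorbed by the last two terms of \eqref{inv}. What remains is at least $(1-s)\frac{c(g)\delta_0}{4g+2}-\frac{8\delta_0}{g^2}$. For large $g$ we have $c(g)\geq\frac1{15}+\frac1{250}$. Since $1-s\geq10^4/g$, the remainder is at least $\frac{(1-s)\delta_0}{15(4g+2)}$.
\end{proof}

\begin{remark}\label{small}
If $C$ is hyperelliptic and $\delta_0=0$, only fixed bridges occur. Then \eqref{inv} proves \eqref{new} in every genus $g\geq2$, for $0\le s\le\frac{g-1}{g+1}$. In genus $2$ the coefficient $h_1=1/10$ becomes $3/20$.
\end{remark}

\section{Sections on the Square of the Curve}\label{S4}

Throughout this section $C$ is not special, $g$ is large, and $f$ is not smooth. Fix a rational number $\tau$ with $g^{-1/8}\le\tau\le1/10$. Put $n=\tau^2g$ and $g'=\frac95g+1$.

\subsection{A Nef Class}

Let $F_1,F_2$ be the pullbacks of $\xi$ to $C\times C$, and let $\Delta_C$ be the diagonal.

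\begin{lem}\label{nef}
The class $\mathcal N=3F_1+g'F_2-\Delta_C$ is nef. The quantity $\operatorname{vol}(F_1+nF_2-m\Delta_C)/2n$ exceeds $1/2$ for $0\le m\le\tau/2$, and is at most $\max(0,1+2\tau^2-\frac{19}9m)$ for all $m\geq0$.
\end{lem}

\begin{proof}
The class $\mathcal N$ is positive on the fibers and on $\Delta_C$. Let $Z$ be any other irreducible curve, and put $d_j=Z\cdot F_j$. Adjunction and Riemann--Hurwitz give $Z^2\geq-(2g-2)d_2$. If $d_2\geq2$, the Hodge index theorem gives
\[
(Z\cdot\Delta_C-d_1-d_2)^2\le2g(2d_1d_2-Z^2)\le4gd_1d_2+2g^2d_2^2\le\big(2d_1+\tfrac32gd_2\big)^2,
\]
so $\mathcal N\cdot Z\geq0$. If $d_2=1$, then $Z$ is the graph of an automorphism. This has at most $g+2$ fixed points if its order exceeds $2$. It has at most $\frac95g+2$ if its order is $2$, because $C$ is not special. Again $\mathcal N\cdot Z\geq0$.

Write $M=F_1+nF_2-m\Delta_C$. The lower bound follows from $\operatorname{vol}M\geq M^2$. If $M$ is big, the Hodge index theorem for its positive part gives $\operatorname{vol}M\le2(M\cdot\mathcal N)(M\cdot F_1)/(\mathcal N\cdot F_1)$. This is the upper bound.
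\end{proof}

\subsection{A Sparse Subset of the Graph}

Call a bridge \textbf{small} if $i\le\tau^{-1/2}$ and \textbf{large} if $i\geq\tau^{-7}$. Let $\al$ be the contribution of the large bridges to $a$.

Let $S\subset\Gamma$ meet each component in a nonempty finite set. Let $g_S$ be the Green function vanishing on $S$, and put $r_S(y)=g_S(y,y)$ and $H=G-r_S$. Then $r_S(y)$ is the minimum of $\|[y]-\beta\|^2$ over probability measures $\beta$ on $S$. The minimum is attained at the harmonic measure $\alpha_y$, and $[y]-\alpha_y$ is orthogonal to all measures of mass zero on $S$.

\begin{lem}\label{S}
After enlarging $K$, there are a set $S$ of vertices, a rational probability measure $\alpha$ on the vertices, and a set $\cB$ of small bridges, such that:
\begin{enumerate}
\item The tail of any $e\in\cB$ avoids $S$ and the support of $\alpha$, and all bridges in it belong to $\cB$. The small bridges outside $\cB$ contribute $O(\tau a)$ to $a$.
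\item $\|\alpha-\mu\|^2=O(\tau^{-1/2}a/g)$.
\item $\Sigma:=\sum_{p\in S}G(p)=O(\tau^4ga)$, and $\int(H')^2\le4\Sigma$.
\item $\chi:=\int H\,d\mu$ satisfies $(1-\tau)\al-O(\tau^2a)\le\chi\le a$.
\end{enumerate}
\end{lem}

\begin{proof}
Rationality can be arranged at the end by approximation. To define $\alpha$, move the $\mu$-mass $\nu\le\tau^{-1/2}/g$ of each maximal small tail to its base point $p$. Put $I=\int r(p,\cdot)\,d\mu$, the integral being over the tail. The edges of this tail contribute at most $\nu I$ to $\|\alpha-\mu\|^2$ and at least $(1-\nu)I$ to $a$. This proves (2).

Any two tails are nested or disjoint. So on each component we can parametrize $\mu$ by $[0,1]$ in such a way that every tail is an interval. Cut $[0,1]$ into $J=\lceil\tau^6g\rceil$ equal cells. Choose $\lceil\tau^{-2}\rceil$ independent random points in each cell, and let $S$ be the set of chosen points. Let $\cB$ consist of the small bridges whose tails avoid $S$. A given small tail meets $S$ with probability $O(\tau^3)$, and the expectation of $\Sigma$ is $O(\tau^4ga)$.

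Bound $r_S(y)$ by taking for $\beta$ the empirical measure of the cell of $y$. Then $\int r_S\,d\mu$ is at most the mean variance of $[y]$ within cells, plus a nonnegative sampling error of expectation at most $\tau^2a$. Each edge contributes no more to this variance than it does to $a$. A tail cuts at most two cells, so a large bridge contributes at most $1/2J\le\tau\nu_i(1-\nu_i)$. By Markov's inequality, one choice of $S$ satisfies (1), (4) and the bound for $\Sigma$.

Finally, $H(y)=\max_\beta\big(2g_\mu(y,\beta)-g_\mu(\beta,\beta)\big)$. Hence $(H')^2\le4\sum_{p\in S}(\partial_yg_\mu(y,p))^2$, and this integrates to $4\Sigma$.
\end{proof}

A further base change makes the edges as short as we like relative to the total length. We therefore do not distinguish $H$, $r_S$ and $G$ from their affine interpolations between vertices. The error is arbitrarily small, and it vanishes in intersections with $P$ and $\omega$.

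\subsection{A Vector Bundle of Sections}

For a vertex $y$, let $A_y$ be obtained from $A_\alpha$ by replacing $\alpha$ with $\alpha_y$ on the component of $y$. It is a relatively nef $\QQ$-divisor of square $0$. On that component it differs from $A$ by a function whose value at $y$ is $-H(y)/2$.

Let $N$ be large and divisible, and put $V=H^0(C,N\xi)$ and $V'=H^0(C,nN\xi)$. For $0\neq\Phi\in V\otimes V'$ and $x,y$ in one component of $\Gamma$, put
\[
U(x,y)=-\log\|\Phi\|(x,y),
\]
the norm being taken in $NA_y\boxtimes nNA_\alpha$. For vertices $x$ and $y$, this is the order of $\Phi$ along the product of the corresponding curves.

\begin{prop}\label{bundle}
There is a vector bundle $\cW$ on $Y$, with generic fiber $V\otimes V'$, whose local sections satisfy $U\geq0$, and such that
\[
\slope\cW\geq-N\Sigma/2n-O_C(1).
\]
Here $O_C$ allows dependence on all the data except $N$.
\end{prop}

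\begin{proof}
The bundles $\mathcal V_y=f_*\OO(NA_y)$ have degree $O_C(N)$, by Riemann--Roch and relative nefness. Let $\mathcal E$ be the reflexive sheaf on $X$ that equals $V\otimes\OO$ on the generic fiber and equals $f^*\mathcal V_y$ at the generic point of each component $y$. It is locally free because $X$ is a smooth surface. Put $\cW=f_*(\mathcal E\otimes\OO(nNA_\alpha))$. Its sections satisfy $U\geq0$ by construction.

For an edge $yy'$, let $\sigma_1,\sigma_2,\dots$ be the exponents of the elementary divisors between the lattices $\mathcal V_y$ and $\mathcal V_{y'}$. We claim that
\[
\operatorname{ch}_2(\mathcal E)=-\tfrac12\sum_{yy'}\sum_j\sigma_j^2 .
\]
A full flag in $V$ filters $\mathcal E$ with quotients $\OO(D_j)\otimes I_j$, where $D_j$ is vertical and the ideal $I_j$ is trivial off the nodes. So $\operatorname{ch}_2(\mathcal E)$ is a sum over nodes, and each term depends only on the flag and the two adjacent lattices. We may evaluate such a term on a fibration with a single node. There a basis adapted to both lattices splits $\mathcal E$ into line bundles, and the claim follows.

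By the minimum principle, the two lattices are defined by conditions at the points of $S$ alone. On $S$, the function $A_y-A_{y'}$ equals $g_\mu(\cdot,y')-g_\mu(\cdot,y)$ plus a constant. Thus the $\sigma_j$ lie in an interval of half-length $N\max_{p\in S}|g_\mu(p,y)-g_\mu(p,y')|$, and their sum is $O_C(N)$. Summing over edges gives $\operatorname{ch}_2(\mathcal E)\geq-N^3\Sigma/2-O_C(N^2)$.

All other terms of the Riemann--Roch formula for $\mathcal E\otimes\OO(nNA_\alpha)$ are $O_C(N^2)$, since $A_\alpha^2=0$ and $c_1(\mathcal E)$ is vertical of size $O_C(N)$. The sheaf $R^1f_*$ is torsion, so it can only increase $\deg\cW$. The rank of $\cW$ is $nN^2+O_C(N)$.
\end{proof}

\subsection{Forced Vanishing on Tails}

Suppose that $U\geq0$ and that $\Phi$ vanishes to order exactly $k\geq1$ along $\Delta_C$. Put $Z=\operatorname{div}\Phi-k\Delta_C$ and
\[
v(y)=U(y,y)/k-r_S(y).
\]
For $e\in\cB$, write the increase of $U(y,y)$ across $e$ as $k(2+\varepsilon_e)$.

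By the slope formula, $U(\cdot,y)$ has Laplacian $k[y]+Z_y-N\alpha_y$. Here $Z_y\geq0$ is the retraction to $\Gamma$ of the fiber of $Z$ over $y$. The minimum principle gives
\begin{equation}\label{minp}
k\,v(y)\geq\int g_S(\cdot,y)\,dZ_y\geq0 .
\end{equation}

\begin{lem}\label{forced}
We have $\varepsilon_e\geq0$ for all $e\in\cB$, and $v\geq\sum_{e\in\cB}(1+\varepsilon_e)t_e$ at all vertices.
\end{lem}

\begin{proof}
Let $\cT$ be the closure of a maximal tail of a bridge in $\cB$, with base point $p$. For $y\in\cT$ we have $A_y=A_p$, and neither $A_p$ nor $A_\alpha$ has curvature on $\cT\smallsetminus\{p\}$. So $u(x,y)=\frac12(U(x,y)+U(y,x))$ is continuous and piecewise affine on $\cT\times\cT$. It has two further properties.
\begin{itemize}
\item[(i)] Away from $p$, the Laplacian of $u(\cdot,y)$ is at least $k[y]$.
\item[(ii)] $u$ is concave on a product of two edges, and $u-k\min(x,y)$ is concave on the square of an edge.
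\end{itemize}
Property (ii) holds because $\Phi$ is a Laurent series in $z,w$ on a product of annuli, divisible by $(z-w)^k$ when the annuli coincide.

Let $x$ lie on a bridge and let $y$ lie beyond $x$. Property (i), used in each variable, gives
\begin{equation}\label{mono}
u(x,y)\geq u(x,x),\qquad u(y,y)\geq u(x,x)+k\,r(x,y).
\end{equation}
With \eqref{minp} at $p$, this proves the inequality for $v$.

Now fix $e\in\cB$ in $\cT$. Continue $e$ by a path $\mathcal P$ of bridges to a vertex $x_1$ that has positive genus or lies on a cycle. Let $\cT_1$ be the far side of the last bridge, and let $m(y)$ be the mass on $\cT_1$ of the Laplacian of $u(\cdot,y)$. We claim that $m(y)\geq2k$, either for $y=x_1$ or for points $y$ arbitrarily near $x_1$.

Grant this for the moment. Then $u(x_1,x_1)-u(x,x_1)\geq2k\,r(x,x_1)$ for $x\in\mathcal P$. By \eqref{mono}, the same bound holds for $u(x_1,x_1)-u(x,x)$. The slopes of $u$ into side branches of $\mathcal P$ are nonnegative, so (i) and (ii) make $u$ concave on $\mathcal P\times\mathcal P$. Hence $u(x,x)$ has slope at least $2k$ all along $\mathcal P$, and $\varepsilon_e\geq0$.

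Suppose first that the component $C_1$ of $x_1$ has genus $g_1\geq1$. Take the divisor of the reduction of $\Phi$ on $C_1\times C_1$ and discard its fibers. The result is numerically a sum of fibers, of bidegree $(d_1,d_2)$ say, and contains $k\Delta_{C_1}$. The class $(g_1+1)(F_1+F_2)-\Delta_{C_1}$ is nef, being the pullback of the theta divisor under the sum map. Intersecting with it gives $d_1+d_2\geq4k$. So $m(x_1)\geq2k$.

Suppose instead that $x_1$ lies on an edge $e_1$ that is not a bridge. Send a unit current through $e_1$ and let it return through the rest of $\cT_1$ as an electrical flow. Its potential is a harmonic map $\theta:\cT_1\to\RR/\ell\mathbb Z$, for some $\ell>1$, with $\theta(x_1)=0$. It maps $e_1$ isometrically onto $[0,1]$ and the rest of $\cT_1$ onto the complementary arc. The weights $|\theta'|$ on a general fiber add up to $1$, and averaging over fibers with these weights commutes with the Laplacian.

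Averaging $u$ in both variables gives a piecewise affine function $\bar u$ on $(\RR/\ell\mathbb Z)^2$. Restrict it to the closed geodesic $\theta_1+\theta_2=\varepsilon$, parametrized by $\theta_1$, for a small general $\varepsilon>0$. Let $y\in e_1$ have $\theta(y)=\varepsilon$. By (i) and (ii), the slope can increase only at $(0,\varepsilon)$ and $(\varepsilon,0)$, and by at most $m(y)$ at each. By (ii), it drops by at least $2k$ at each of the two points where the geodesic meets the diagonal. The total change is zero, so $m(y)\geq2k$.
\end{proof}

Put $t_\cB=\sum_{e\in\cB}t_e$ and
\[
E_k=N\big(A-\tfrac12H+nA_\alpha\big)+k(\omega_a+H).
\]
Note that $\omega_a+H=\omega-r_S$. The leading Taylor coefficient of $\Phi$ along $\Delta_C$ has order at least $U(y,y)$ along the component $y$. By Lemma~\ref{forced}, it is a section of $E_k-k\,t_\cB$. This is also true when $k=0$.

\subsection{The Index Theorem on a Correspondence}

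\begin{prop}\label{corr}
Let $\mathcal L\subset\cW$ be a line subsheaf, spanned over $K$ by a section $\Phi$ of order $k\geq1$ along $\Delta_C$. Define $v$ and $\varepsilon_e$ using local generators of $\mathcal L$. Then $W=E_k-kv-(\deg\mathcal L)F$ is effective. If $P$ is nef of degree $1$ with curvature $\rho$, and $0\le c_e\le c$ for $e\in\cB$, then
\[
\sum_{e\in\cB}\big(2c_e(2i+1)-c_e^2(1+\varepsilon_e)\big)\le\frac{\big(\omega+2(g'+3)P\big)\cdot W}{k}+2c\int\big((g'+3)v+3r_S\big)\,d\rho .
\]
\end{prop}

\begin{proof}
Resolve the singular points of $X\times_YX$ on the diagonal by the small resolution that cuts each square $e\times e$ along its diagonal. The strict transform $\Delta_X\cong X$ of the diagonal is then Cartier, with normal bundle $-\omega$. The function
\[
\psi(x,y)=\sum_{e\in\cB}c_e\min(t_e(x),t_e(y))
\]
is an effective vertical $\RR$-Cartier divisor. The closure of $Z$, again written $Z$, cuts out on $\Delta_X$ an effective divisor of class $W$.

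Let $P_1,P_2$ be the pullbacks of $P$, and put $\Pi=3P_1+g'P_2$, which is nef. Let $Z_j$ be a component of $Z$. By Lemma~\ref{nef} there is $\vartheta\in[0,1]$ such that $\vartheta\Pi-\Delta_X-\psi$ has degree zero on the generic fiber of $Z_j$. Its square on the surface $Z_j$ is then at most $0$. Since $\Pi$ is nef and $(\Delta_X+\psi)\cdot Z_j$ is effective, summing over $j$ gives
\[
(\Delta_X+\psi)^2\cdot Z\le2\,\Pi\cdot(\Delta_X+\psi)\cdot Z .
\]

We evaluate the terms. First, $\Delta_X^2\cdot Z=-\omega\cdot W$ and $\Pi\cdot\Delta_X\cdot Z=(g'+3)P\cdot W$. The degree of $W$ on the tail of $e\in\cB$ is $k(2i-1)+k(2+\varepsilon_e)$, so $\psi\cdot\Delta_X\cdot Z\geq k\sum c_e(2i+1)$.

Since $\psi\le c\,g_S$, inequality \eqref{minp} gives $P_2\cdot\psi\cdot Z\le ck\int v\,d\rho$. The minimum principle in the second variable, applied on each tail, gives $P_1\cdot\psi\cdot Z\le ck\int(v+r_S)\,d\rho$.

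Finally, $-\psi^2\cdot Z$ is the energy of $\psi$ on the reduction graph of $Z$. It equals $\sum c_e^2\int_e\mathsf n(t)\,dt$. Here $\mathsf n(t)$ counts the sheets of $Z$ with $x=t$ and $y$ at or beyond $t$, together with those with $y=t$ and $x$ strictly beyond $t$. For general $t$, the monomials $z^{m_1}w^{m_2}$ of $\Phi$ that dominate at $(t,t)$ all have $m_1+m_2=\frac d{dt}U(t,t)$. The two counts are $\max m_2-k$ and $\min m_1$. So $\mathsf n(t)=\frac d{dt}U(t,t)-k$, and $-\psi^2\cdot Z=k\sum c_e^2(1+\varepsilon_e)$.
\end{proof}

\section{The Proof of Theorem~\ref{main}}\label{S5}

Suppose the theorem is false. Then there is a sequence of counterexamples $(C,D,s)$ with $g\to\infty$ and $s$ convergent. By Proposition~\ref{special} we may assume that none of the curves is special. Let $B$ be the right side of \eqref{new}, and take $P$ from Lemma~\ref{P}. By \eqref{kappaup} and \eqref{ZC},
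\[
0<h\le\lambda<B\le3h,\qquad\text{and so}\qquad T=O(h/g).
\]
The symbol $o(\cdot)$ refers to this sequence. For each curve we take $N$ so large that the $O_C(1)$ terms are negligible.

\subsection{The Error Terms}

The intervals $(\tau^{-1/2},\tau^{-7})$ with $\tau=2^{-14^j}$ are disjoint. The number of them with $g^{-1/8}\le\tau\le1/\log g$ tends to infinity. So we can choose $\tau\to0$ such that the bridges that are neither small nor large contribute $o(h)$ to $a$. Apply \S\ref{S4} with this $\tau$. From now on $\sum$ denotes a sum over $e\in\cB$.

Let $Q$ be any of the nef divisors $P$, $L/2g$ and $\omega/(2g-2)$. By \eqref{size}, both $A\cdot Q$ and $\|\curv Q-\mu\|^2$ are $O(h/g)$. Lemma~\ref{S} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{err}
(A+nA_\alpha)\cdot Q=o(\tau h),\qquad H\cdot Q=\chi+o(\tau h),\qquad \Sigma/n=o(\tau h),\qquad\chi\geq-o(\tau h).
\end{equation}

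\subsection{A Counterexample Is Nearly Extremal}

Let $\cW_k\subset\cW$ be the saturated subsheaf of sections of order at least $k$ along $\Delta_C$. A vector bundle on $Y$ has a line subsheaf of degree at least its slope minus the genus of $Y$. Taking leading coefficients and intersecting with $P$, we find for each nonzero quotient that
\begin{equation}\label{graded}
\slope(\cW_k/\cW_{k+1})\le(E_k-k\,t_\cB)\cdot P+O_C(1).
\end{equation}
Let $\bar mN$ be the mean of $k$, weighted by the ranks of these quotients. Lemma~\ref{nef} gives $\tau/4\le\bar m\le\frac9{38}+o(1)$. Average \eqref{graded}, divide by $\bar mN$, and use Proposition~\ref{bundle} and \eqref{err}. We obtain
\begin{equation}\label{A}
\lambda\geq\omega_a\cdot P\geq\sum p_e+\Big(\frac1{2\bar m}-1\Big)\chi-o(h)\geq\sum p_e+\frac{10}9\chi-o(h).
\end{equation}

Put
\[
h^*=h-\frac{\delta_0}{15(4g+2)}-\sum_{i\geq1}h_i\delta_i\geq0 .
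\]
Bound $B$ above by taking $p=p_e$ in \eqref{kappa} for $e\in\cB$, and by using \eqref{kappaup} for the other bridges. We have $\sum\nu_i^2=o(h)$. Lemma~\ref{P} and \eqref{bridge} give $\lambda\geq h+g\sum(p_e-\nu_i)^2-o(h)$. Therefore
\[
\lambda<B\le(1-s)(\lambda-h^*)+s\Big(\sum p_e+\al\Big)+o(h).
\]
Compare this with \eqref{A}, recalling that $s\geq1/3$ and $\chi\geq\al-o(h)$. It follows that
\begin{equation}\label{tight}
\al,\qquad\chi,\qquad\lambda-\sum p_e,\qquad(1-s)h^*\qquad\text{are all }o(h).
\end{equation}

\subsection{A Small Global Section}

Put $k_0=\tau N/2$. By \eqref{err} and \eqref{tight}, the right side of \eqref{graded} is at most $o(k_0h)$ for $k<k_0$. Also $\slope\cW\geq-o(k_0h)$, and $\cW_{k_0}$ has at least half the rank of $\cW$. So $\cW_{k_0}$ contains a line subsheaf $\mathcal L$ of degree at least $-o(k_0h)$. Let $k\geq k_0$ be its order along the diagonal, and let $W$, $v$ and $\varepsilon_e$ be as in Proposition~\ref{corr}. For each of our three divisors $Q$,
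\[
0\le W\cdot Q/k\le(\omega_a-v)\cdot Q+o(h).
\]
With Lemma~\ref{forced} and \eqref{tight}, the three cases give
\begin{gather}
W\cdot P/k=o(h),\qquad\int v\,d\rho\le\lambda+o(h),\notag\\
\sum(1+\varepsilon_e)\,i\le2gh+o(gh),\label{excess}\\
\omega\cdot W/k\le2g(2h+a)-\sum(2i-1)+o(gh).\notag
\end{gather}
Moreover $\int r_S\,d\rho=\int(G-H)\,d\rho=O(h)$. So for bounded $c$ and $0\le c_e\le c$, Proposition~\ref{corr} becomes
\begin{equation}\label{final}
\sum\big(2c_e(2i+1)-c_e^2(1+\varepsilon_e)\big)\le2g(2h+a)-\sum(2i-1)+\frac{18}5\,cg\lambda+o(gh).
\end{equation}

\subsection{The Contradiction}

\emph{Suppose $\lim s<1$.} Then $h^*=o(h)$. By \eqref{ZC} and \eqref{size}, the numbers $\varphi_0$, $\delta_0$ and $ga_0$ are $o(gh)$. Thus $2gh$ and $ga$ both equal $\sum i+o(gh)$, and \eqref{excess} gives $\sum\varepsilon_e=o(gh)$. Take $c=1/(1-s)$ and $c_e=\min(c,2i+1)$. Then \eqref{final} reads
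\[
\sum\big((2c_e-1)(2i+1)-c_e^2\big)\le\frac{18}5\,cg\lambda+o(gh).
\]
On the other hand, the choice $p=(2i+1-c_e)/2g$ in \eqref{kappa} gives
\[
4cg\,\kappa_i(s)\le(2c_e-1)(2i+1)-c_e^2+4cg\nu_i^2 .
\]
Summing, we get $4cgB\le\frac{18}5cg\lambda+o(gh)$. This contradicts $B>\lambda\geq h$.

\emph{Suppose $\lim s=1$.} Fix a large constant $c$. Taking $p=0$ in \eqref{kappa} shows that $\kappa_i(s)=o(h_i)$ for $i<c^2$. Hence $g\lambda\le\sum_{i\geq c^2}i+o(gh)$. Put $c_e=c$ if $i\geq c^2$, and $c_e=0$ otherwise. By \eqref{excess}, the left side of \eqref{final} is at least $4cg\lambda-2gh-o(gh)$. So $\frac25c\lambda\le6h+2a+o(h)$. Since $\lambda\geq h$ and $a=O(h)$, this fails for large $c$. \qed

\section{Optimality}\label{S6}

Put $b=2g+2$. Let $\pi:\overline M_{0,b+1}\to\overline M_{0,b}$ be the universal curve. For $1\le j\le b-2$, let $D_j$ be the sum of the boundary divisors in which the extra point shares its component with exactly $j$ of the other points. The standard formula for the nef and $\pi$-ample cotangent class is
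\[
\psi=\omega_\pi+D_1=\sum_j\frac{(b-j)(b-j-1)}{b(b-1)}D_j .
\]
We use three published results, transferred from $\mathbb C$ by the Lefschetz principle.
\begin{itemize}
\item (Rulla, \cite{Rulla}) The $D_j$ form a basis of the $S_b$-invariant divisor classes, and they generate the invariant effective cone.
\item (\cite{BDPP}) A divisor on a smooth projective variety is pseudoeffective if it is nonnegative on all curves not contained in some proper closed subset.
\item (\cite[\S\S2, 4]{GKP}) For slopes with respect to a curve class that is nonnegative on effective divisors, Harder--Narasimhan filtrations exist. Moreover, reflexive tensor products of semistable sheaves are semistable.
\end{itemize}

\subsection{A Linear Functional}

Fix $x_i\geq0$, not all zero, and let $M$ be the maximum in Theorem~\ref{opt}. With $j=2i+1$, put
\[
\theta_i(p)=\frac{(1-p)\,j(j-1)+p\,(b-j)(b-j-1)}{b(b-1)} .
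\]
Expanding shows that the expression minimized in \eqref{kappa} equals
\begin{equation}\label{saddle}
\theta_i(p)+\frac q2\big(\theta_i(p)-p(1-p)\big).
\end{equation}
It is convex in $p$ and affine in $q\in[0,2g]$, so its sum with weights $x_i$ has a saddle point. At $q=2g$ the minimizer is $p=\nu_i$, where $\theta_i(p)<p(1-p)$. Hence the saddle point has $q<2g$, and it provides $p_i\in[0,1]$ with
\begin{equation}\label{primal}
M=\sum_ix_i\theta_i(p_i)\le\sum_ix_i\,p_i(1-p_i).
\end{equation}
We may take $p_{g/2}=1/2$, since $\theta_{g/2}$ is constant.

Define an $S_b$-invariant linear functional $\Lambda$ on divisor classes by
\[
\Lambda(D_{2i+1})=2x_ip_i,\qquad\Lambda(D_{b-2i-1})=2x_i(1-p_i)\qquad(1\le i\le g/2).
\]
The two values are added if $i=g/2$, and $\Lambda$ is zero on the other $D_j$. By Rulla's theorem, $\Lambda$ is nonnegative on effective divisors. Also $\Lambda(\omega_\pi)=\Lambda(\psi)=2M$. We measure slopes on $\overline M_{0,b}$ with $\Lambda\circ\pi^*$.

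\begin{lem}\label{mumax}
Every nonzero subsheaf of $\pi_*\OO(m\psi)$ has slope at most $2mM$.
\end{lem}

\begin{proof}
Let $E$ be a divisor of fiber degree $r-1\geq0$. We first show that $\slope\pi_*\OO(E)\le\Lambda(E)$. The Wronskian is a nonzero section of $rE+\binom r2\omega_\pi-\pi^*\det\pi_*\OO(E)$. At the generic point of a boundary divisor, $\pi_*\OO(E)$ has a basis of multiples of $1,z,\dots,z^{r-1}$, where $z$ is a coordinate at the node. The differences between their orders on the two components are consecutive integers. So the Wronskian vanishes on the two components to orders at least $\binom{u+1}2$ and $\binom{u'+1}2$, for some $u,u'\geq0$ with $u+u'=r-1$. We have
\[
p\binom{u+1}2+(1-p)\binom{u'+1}2\geq p(1-p)\binom r2 .
\]
By \eqref{primal}, the value of $\Lambda$ on the divisor of the Wronskian is at least $\binom r2\Lambda(\omega_\pi)$. This is the assertion.

Now let $\mathcal F\subset\pi_*\OO(m\psi)$ be the maximal destabilizing subsheaf, and let $E_0$ be its horizontal base divisor. By the base point free pencil trick on $\mathbb P^1$, the map
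\[
\mathcal F^{\otimes k}\otimes\pi_*\OO(m\psi)\to\pi_*\OO\big((k+1)m\psi-kE_0\big)
\]
is generically surjective. The tensor product theorem gives $k\slope\mathcal F\le2(k+1)mM$ plus a term independent of $k$. Let $k\to\infty$.
\end{proof}

\subsection{The Proof of Theorem~\ref{opt}}

Let $B_j$, for $2\le j\le b/2$, be the boundary classes of $\overline M_{0,b}$. Put
\[
E=4c_0\sum_{j\text{ even}}B_j+\sum_{i\geq1}c_iB_{2i+1},\qquad\text{so that}\qquad\Lambda(\pi^*E)=2\sum_{i\geq1}c_ix_i .
\]
Let $\mathcal X_N$ be the $N$-th fiber power of $\pi$, and let $\Psi$ be the mean of the $N$ pullbacks of $\psi$.

Consider a curve $Y\to\mathcal X_N$ not contained in the boundary or in a diagonal. After a finite base change, the double cover branched at the $b$ marked points is a semistable hyperelliptic curve. By the theory of admissible covers \cite{CH}, it satisfies $E\cdot Y=2\sum c_i\delta_i$. On its pointed semistable model, $\omega+R$ is the pullback of $\psi$. Hence
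\[
4\hat h(x-\xi)=\hat h(x-\sigma x)\le-(x-\sigma x)^2=2\,\psi\cdot x .
\]
By the hypothesis of the theorem, $E\cdot Y$ is therefore at most the essential minimum of $\psi$ on the family of rational curves over $Y$.

That family has $N$ distinct sections $y_1,\dots,y_N$. Order them so that the numbers $\psi_k=\psi\cdot y_k\geq0$ increase. On the minimal resolution we have $y_k^2\geq-\psi_k$. So with $N'=\lfloor\sqrt N\rfloor$, the divisor $(y_1+\dots+y_{N'}+\psi_{N'}F)/N'$ is nef. Ample perturbations of it contain infinitely many irreducible curves. Thus
\[
E\cdot Y\le\Big(1+\frac{2g}{N'}\Big)\psi_{N'}\le(1+\epsilon_N)\,\Psi\cdot Y,
\qquad 1+\epsilon_N=\Big(1+\frac{2g}{N'}\Big)\frac N{N-N'} .
\]
By \cite{BDPP}, applied on a resolution, $(1+\epsilon_N)\Psi-E$ is pseudoeffective.

Since $\Psi$ is relatively ample, there are effective $\QQ$-divisors $t\Psi-E'$ with $(t,E')$ arbitrarily close to $(1+\epsilon_N,E)$. For suitable $m$, such a divisor gives a nonzero map
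\[
\OO(mNE'/t)\to\big(\pi_*\OO(m\psi)\big)^{\otimes N}.
\]
Lemma~\ref{mumax} and the tensor product theorem give $\Lambda(\pi^*E')\le2tM$. Letting $N\to\infty$, we conclude that $\sum_{i\geq1}c_ix_i\le M$. \qed

\subsection{The Proof of Theorem~\ref{first}}

A direct computation gives
\[
\theta_i(p)-p(1-p)=\Big(p-\frac{2i+1}b\Big)^2-\frac{w_i}{b^2}.
\]
It follows that \eqref{saddle} has a saddle point at
\[
p=\frac{2i+1-\sqrt{w_i}}{b},\qquad q=\frac{2(g-2i)}{\sqrt{w_i}} .
\]
Thus $\max_s\kappa_i(s)=p(1-p)=\kappa(g,i)$. Theorem~\ref{opt} shows that no larger coefficient is possible.

Since $w_i\geq3-o(1)$, the corresponding value of $s$ exceeds $2/5$ for large $g$. We also have $w_i\le g$ and $1-s\geq q/2g$. So $s\le1-10^4/g$ whenever $g-2i\geq10^4\sqrt g$, and Theorem~\ref{main} gives the coefficient $\kappa(g,i)$. For the remaining $i$, apply Theorem~\ref{main} with $(1-10^4/g)s$ in place of $s$, and use that $\kappa_i$ is concave and nonnegative. \qed

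\end{document}
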